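\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MC}{\textsc{Max-Cut}}
\newcommand{\Bip}{\textsc{Bip}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sketching \MC{} Between Two Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of an $n$-vertex graph are split between Alice and Bob, who wish to
estimate its maximum cut value. Kogan and Krauthgamer showed that one message
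of $O(\log n)$ bits gives a $2/3$-approximation, and that
$(1-\eps)$-approximation takes $n^{1-O(\eps)}$ bits when $\eps<1/5$.
We determine the exponent for every ratio: any fixed ratio above $2/3$
requires a message of $n^{1-o(1)}$ bits. For every fixed ratio in $(3/4,1)$
we show that the optimal message length is $\Theta(n\log n)$, and that
$\Omega(\sqrt n)$ bits are needed even with unlimited interaction.
\end{abstract}

\section{Introduction}

When a graph is stored in pieces, a basic question is how briefly one piece
can be summarized so that it can later be combined with the rest. A cut
sparsifier is such a summary, and it serves all cut problems at once, but its
size is at least linear in the number of vertices. If only one number is
wanted, such as the value of a maximum cut, one may hope for a much shorter
summary.

\paragraph{The two-party model.}
Alice holds a graph $G_A$ and Bob holds a graph $G_B$ on the same $n$
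vertices. Let $G$ be their union, $w(G)$ its total edge weight, and $\mc(G)$
its maximum cut value. An \emph{$\alpha$-approximation} protocol outputs a
number in $[\alpha\mc(G),\mc(G)]$ with probability at least $2/3$. In a
\emph{one-way} protocol Alice sends a single message, her sketch, and Bob
answers.

Kogan and Krauthgamer~\cite{KK15} derived their streaming lower bound for
\MC{} from a theorem in this model. For fixed $\eps\in(0,\frac15)$, they
proved that one-way $(1-\eps)$-approximation requires $\Omega(n^{1-1/t})$
bits, where $t=\lfloor\frac1{2\eps}-\frac12\rfloor$. They also showed that
$\frac23(\mc(G_A)+\mc(G_B))$ is a $2/3$-approximation, which costs $O(\log n)$
bits. This left open the ratios between $2/3$ and $4/5$, and the true exponent
for every fixed ratio above $2/3$. They also asked what happens when the
parties may interact.

\paragraph{Recent Directions.}
The streaming problem has since been studied in depth. In one pass, beating
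ratio $1/2$ takes $\tilde\Omega(\sqrt n)$ space~\cite{KKS15}, and in fact
$\Omega(n)$ space~\cite{KK19} (see also~\cite{KKSV17}). In $p$ passes it takes
$\Omega(\sqrt n/p)$ space~\cite{FMW25,FMW26}. These proofs divide the edges
among many players, each holding a sparse graph. They do not give two-party
lower bounds, and their threshold $1/2$ is false for two parties, by the
protocol above.

\subsection{Our Results}

Our main result is that the $2/3$-approximation of~\cite{KK15} cannot be
improved by any message of length $n^{1-\Omega(1)}$. For every fixed
$\alpha>2/3$, one-way $\alpha$-approximation requires
$n/2^{(\log n)^{1-\gamma}}$ bits, for some $\gamma=\gamma(\alpha)>0$
(Theorem~\ref{thm:main}). Since a sparsifier gives any ratio below $1$ with
$O(n\log n)$ bits, the complexity jumps at $2/3$ from logarithmic to
$n^{1\pm o(1)}$.

Second, for $\alpha>3/4$ we remove the $n^{o(1)}$ slack and show that sending
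a sparsifier is optimal up to a constant factor (Theorem~\ref{thm:nlogn}).
Third, for $\alpha>3/4$ we prove an $\Omega(\sqrt n)$ lower bound with no
limit on the number of rounds (Theorem~\ref{thm:twoway}).

\begin{center}
\begin{tabular}{c|c|c}
fixed ratio $\alpha$ & one-way & unlimited interaction\\ \hline
$\alpha\le 2/3$ & $O(\log n)$ \cite{KK15} & $O(\log n)$ \cite{KK15}\\
$2/3<\alpha\le 3/4$ & $n^{1\pm o(1)}$ & open\\
$3/4<\alpha<1$ & $\Theta(n\log n)$ & $\Omega(\sqrt n)$
\end{tabular}
\end{center}

The last row holds already for the task of distinguishing bipartite graphs
from graphs with $\mc(G)\le\beta\,w(G)$, where $\beta>3/4$. For this task the
constant $3/4$ is best possible in both columns
(Proposition~\ref{prop:protocols}). All our lower bounds hold for simple
unweighted graphs in which no edge is given to both players.

\paragraph{Related Work.}
The closest two-party results that we know are the theorem of~\cite{KK15}, a
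similar $n^{1-O(\eps)}$ bound found independently in~\cite{KKS15}, and the
bounds of Assadi, Kol, Saxena and Yu~\cite{AKSY20}. The latter allow several
rounds, but only a number that is bounded in terms of $\eps$, and they concern
ratios $1-\eps$ close to $1$.

We borrow several ideas. The communication problem in
Section~\ref{sec:main} is a variant of Boolean Hidden
Hypermatching~\cite{VY11}. Its analysis follows the Fourier method
of~\cite{GKKRW07}, which was extended to larger alphabets in~\cite{GT19,AD21}.
Our gadget is built on the noisy hypercube, as in~\cite{KKMO07}, and the use of
low-degree polynomials to keep it small is inspired by the short
code~\cite{BGHMRS15}. The proof of Theorem~\ref{thm:twoway} uses the
density-restoring partition of~\cite{GLMWZ16,GPW17}. It follows the plan of
Fei, Minzer and Wang~\cite{FMW25,FMW26}, which is to show that the exposed
edges form a forest and then to bound the discrepancy of what remains.

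\subsection{Conventions and Two Tools}

Edge weights are nonnegative integers bounded by a polynomial in $n$, and
weights on the same pair add up. Protocols may use public coins, and
logarithms are to base $2$. The \emph{advantage} of a protocol on two
distributions \Yes{} and \No{} is the difference between its acceptance
probabilities. When bounding it we may fix the coins. Densities, norms and
Fourier coefficients are taken with respect to the uniform measure. For
$F:\{\pm1\}^m\to\mathbb R$ we write $W_k(F)=\sum_{|S|=k}\hat F(S)^2$.

The first tool is the standard level-$k$ inequality, in an averaged form.

\begin{lemma}\label{lem:level}
Let $F:\{\pm1\}^m\to[0,B]$ have mean at most $1$, where $B\ge1$. The pair
$(F,B)$ may be random, with $\E B\le2^s$. Then $\E\sum_kW_k(F)\le2^s$, and
$\E W_k(F)\le(4+4s/k)^k$ for every $k\ge1$.
\end{lemma}
\begin{proof}
The first claim is Parseval's identity. The Bonami--Beckner
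inequality~\cite{OD14} states that $\sum_k\rho^kW_k(F)\le\|F\|_{1+\rho}^2$ for
$\rho\in[0,1]$, and the right side is at most $B^{2\rho}$. Take
$\rho=k/(2k+2s)\le\frac12$. By Jensen's inequality,
$\E W_k(F)\le\rho^{-k}2^{2\rho s}\le(2+2s/k)^k2^k$.
\end{proof}

The second tool lets us describe hard instances using weights.

\begin{lemma}\label{lem:simple}
Let $G_A,G_B$ be loopless with integer weights at most $W$, and let
$\eps\in(0,1)$. For some $L=O(W/\eps^2)$, the players can, without
communicating, construct edge-disjoint simple graphs on $nL$ vertices whose
union $G'$ satisfies
\[
\mc(G')=\tfrac{L^2}{2W}\big(\mc(G)\pm\eps w(G)\big),\qquad
w(G')=\tfrac{L^2}{2W}(1\pm\eps)w(G).
\]
If $G$ is bipartite then so is $G'$.
\end{lemma}
\begin{proof}
Fix a coloring of $[L]\times[L]$ with $2W$ colors such that every color
appears $\frac{|S||T|}{2W}\pm\frac{\eps L^2}{4W}$ times in every rectangle
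$S\times T$. A random coloring works, by a Chernoff bound and a union bound
over $2W\cdot4^L$ events. Replace each vertex by $L$ copies. Between the
copies of $u<v$, Alice takes the pairs of colors $1,\dots,w_A(uv)$, and Bob
takes those of colors $W+1,\dots,W+w_B(uv)$. A cut containing a $p_u$ fraction
of the copies of each $u$ has size
\[
\tfrac{L^2}{2W}\Big(\sum_{u<v}w(uv)\big(p_u(1-p_v)+p_v(1-p_u)\big)
\pm\eps w(G)\Big).
\]
The sum is multilinear in $p$, so its maximum is $\mc(G)$. The other two
claims are immediate.
\end{proof}

\section{Beating $2/3$ with One Message}\label{sec:main}

\begin{theorem}\label{thm:main}
For every fixed $\alpha\in(\frac23,1)$ there is $\gamma>0$ such that, for all
large $n$, every randomized one-way protocol that $\alpha$-approximates the
\MC{} value of $n$-vertex graphs sends at least $n/2^{(\log n)^{1-\gamma}}$
bits.
\end{theorem}

In the reduction of~\cite{KK15}, Alice's edges encode $t$ bits, and Bob's
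edges close them into cycles whose lengths reveal a parity. A longer parity
gives a better exponent, but it changes the cut value by only a $\Theta(1/t)$
fraction. We separate these two effects by replacing the parity with a code.
Bob's gadget has weight $2$ and has a nearly perfect cut for each codeword.
Alice's edges form a matching of weight $1$ that encodes a word. If her word
is a codeword, then one of Bob's cuts also cuts her matching, and the value is
close to $3$. If her word is random, then whatever a cut gains on her edges it
loses on his, and the value is close to $2$. This gap does not shrink as the
code becomes harder to detect.

\subsection{Hidden Codewords}

Let $\Sigma=\F_2^d$ and $q=2^d$. An $\F_2$-linear code $\C\subseteq\Sigma^t$
is \emph{$r$-wise uniform} if any $r$ symbols of a random codeword are
independent and uniform.

\begin{definition}
In the \textsc{Hidden Codewords} problem with parameters $(\C,M,\eta)$, Alice
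gets a uniform $x\in\Sigma^{[t]\times[M]}$. Bob gets independent uniform
permutations $\pi_1,\dots,\pi_t$ of $[M]$, and words
$y^1,\dots,y^M\in\Sigma^t$. The $j$-th \emph{group} consists of the positions
$(i,\pi_i(j))$ for $i\in[t]$, and $x^j\in\Sigma^t$ is the restriction of $x$
to it.
\begin{itemize}
\item In \No{}, the words $y^j$ are uniform and independent of everything else.
\item In \Yes{}, $y^j=x^j+a^j+\nu^j$. Here $a^j$ is uniform in $\C$, and each
symbol of $\nu^j$ is uniform with probability $\eta$ and zero otherwise, all
independently.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:hc}
For every $d$ and $\eta\in(0,1)$ there are $\delta>0$ and $M_0$ with the
following property. If $\C$ is $r$-wise uniform, $r\ge2$ and $M\ge M_0$, then
every one-way protocol with at most $\delta M^{1-1/r}$ bits has advantage at
most $0.1$.
\end{lemma}
\begin{proof}
Put $s=2\delta M^{1-1/r}$. The messages of probability below $2^{-s}$ have
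total probability $O(2^{-s/2})$, which is negligible for large $M$. Fix any
other message, and let $F\le2^s$ be the density of $x$ given this message.

Index the characters by $S\in\Sigma^{[t]\times[M]}$, and let $|S|$ be the
number of nonzero symbols. We claim that
\begin{equation}\label{eq:symbol}
\sum_{|S|=k}\hat F(S)^2\le q^k(4+4s/k)^k .
\end{equation}
Indeed, choose a random nonzero linear functional on $\Sigma$ for each
position. Their values at $x$ are $tM$ independent uniform bits, and
Lemma~\ref{lem:level} applies to the conditional expectation of $F$ given
these bits. When the chosen functionals match all the nonzero symbols of $S$,
the number $\hat F(S)$ is one of its level-$k$ coefficients. This happens with
probability $(q-1)^{-k}$, which proves~\eqref{eq:symbol}.

Given $\pi$ and the message, the density of $y$ under \Yes{} is a convolution.
Its coefficient at $S$ is $\hat F(S)(1-\eta)^{|S|}$ if the restriction of $S$
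to every group lies in $\C^\perp$, and is zero otherwise. Let $P_k$ be the
maximum over $|S|=k$ of the probability, over $\pi$, of this event. The
expected squared $L_2$ distance of the density from $1$ is then at most
\begin{equation}\label{eq:chi}
\sum_{k\ge1}P_k(1-\eta)^{2k}\sum_{|S|=k}\hat F(S)^2 .
\end{equation}
A nonzero word of $\C^\perp$ has more than $r$ nonzero symbols, so the event
forces $S$ to meet at most $\ell=\lfloor k/r\rfloor$ groups. Hence $P_k=0$ if
$\ell=0$, and for the remaining $k\le M$,
\[
P_k\le\binom M\ell\Big(\frac\ell M\Big)^k
\le e^\ell\Big(\frac\ell M\Big)^{k-\ell}
\le e^k\Big(\frac kM\Big)^{k(1-1/r)} .
\]
For small $\delta$ we have $2s/\eta\le M$. When $k\le2s/\eta$ we have
$4+4s/k\le12s/(\eta k)$, so the $k$-th term of~\eqref{eq:chi} is at most
$(24eq\delta/\eta)^k$. The terms with $k>2s/\eta$ sum to at most
$2^s(1-\eta)^{4s/\eta}\le 2^se^{-4s}$. Thus~\eqref{eq:chi} is below $0.01$ when
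$\delta$ is small and $M$ is large.

The message and $\pi$ have the same joint law under \Yes{} and \No{}. By
Cauchy--Schwarz, Bob's two views are at total variation distance at most
$0.05+O(2^{-s/2})$.
\end{proof}

\subsection{The Gadget}

Fix $\eta\in(0,\frac14]$. Let $J=\lceil\eta^{-3}\rceil$, and choose $q=2^d$
with $q\ge J/\eta$. Let $\Omega=[t]\times\Sigma$, and denote the unit vectors
of $\F_2^\Omega$ by $e_{i,c}$. Encode a word $a\in\Sigma^t$ by
$\xi_a=\sum_ie_{i,a_i}$. For $y\in\Sigma^t$ define
\[
\Xi_y=\operatorname{span}\{\xi_a:a\in y+\C\}\subseteq\F_2^\Omega .
\]
We need a code that is highly uniform but for which these spans are small.

\begin{lemma}\label{lem:code}
For every sufficiently large power of two $t$, there is an $r$-wise uniform
code $\C\subseteq\Sigma^t$ with $r=\lfloor t^{1/(2d)}\rfloor$ such that
$\dim\Xi_y\le\eta^4t$ for all $y$.
\end{lemma}
\begin{proof}
Evaluate the polynomials of degree less than $r$ over $\F_t$ at all $t$
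points, and apply a fixed surjective $\F_2$-linear map $\F_t\to\Sigma$ to each
value. The resulting code is $r$-wise uniform. Each bit of $a\in y+\C$ is an
affine function of the $r\log t$ bits describing the polynomial. Each entry of
$\xi_a$ is a product of $d$ such affine functions. So $\xi_a$ is a
vector-valued polynomial of degree at most $d$ in $r\log t$ bits, and it lies
in the span of its coefficient vectors. Their number is at most
$(r\log t+1)^d\le\sqrt t\,(2\log t)^d\le\eta^4t$.
\end{proof}

For $x,y\in\Sigma^t$, the gadget $H(x,y)$ has vertex set
$[t]\times\{\pm1\}\times\F_2^\Omega$. We describe its edges by two
distributions. In both, $(i,\sigma,g)$ is a uniform vertex.
\begin{itemize}
\item Alice's edges have total weight $1$. They join $(i,\sigma,g)$ to
$(i,\sigma,g+e_{i,x_i})$.
\item Bob's edges have total weight $2$. They join $(i,\sigma,g)$ to
$(i',-\sigma,g+h+z_1+\dots+z_J)$. Here $i'\in[t]$ and $h\in\Xi_y^\perp$ are
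uniform, and each $z_l$ is zero with probability $\frac12$ and a uniform unit
vector otherwise, all independently.
\end{itemize}
There are no loops. Alice's edges in the $i$-th \emph{layer}
$\{i\}\times\{\pm1\}\times\F_2^\Omega$ depend only on $i$ and $x_i$, and Bob's
edges depend only on $y$.

\begin{lemma}\label{lem:gadget}
Let $t$ be large and let $\C$ be as in Lemma~\ref{lem:code}.
\begin{enumerate}
\item If $x$ differs from a word of $y+\C$ in a $\phi$ fraction of its
symbols, then $\mc(H(x,y))\ge3-\eta-\phi$.
\item For every $y$, a uniform $x$ satisfies $\mc(H(x,y))\le2+2\eta$ with
probability at least $1-\eta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cut is given by functions $f_i:\{\pm1\}\times\F_2^\Omega\to\{\pm1\}$, one
for each layer. Expand them in the characters
$\chi_{b,\xi}(\sigma,g)=\sigma^b(-1)^{\langle\xi,g\rangle}$, where
$b\in\{0,1\}$ and $\xi\in\F_2^\Omega$. Write $\bar f=\E_i\hat f_i$ and
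$\lambda(\xi)=(1-|\xi|/(tq))^J$, where $|\xi|$ is the Hamming weight. Call
layer $i$ \emph{active} for $\xi$ if $\xi(i,x_i)=1$. The weight of the cut is
\begin{equation}\label{eq:cut}
\sum_{b,\xi}\E_i\big[\one[i\text{ active for }\xi]\,\hat f_i(b,\xi)^2\big]
\;+\;1-\sum_b\sum_{\xi\in\Xi_y}(-1)^b\lambda(\xi)\bar f(b,\xi)^2 ,
\end{equation}
where the first sum comes from Alice's edges and the rest from Bob's.

For the first claim, let $a\in y+\C$ be the nearby word, and take
$f_i=\chi_{1,\xi_a}$ for all $i$. Then~\eqref{eq:cut} equals
$(1-\phi)+1+(1-1/q)^J\ge3-\phi-\eta$.

For the second claim, call $\xi\in\Xi_y$ \emph{light} if $|\xi|\le\eta^2tq$.
For a fixed light $\xi$ the layers are active independently, and the expected
fraction of active layers is at most $\eta^2$. By Hoeffding's inequality this
fraction exceeds $2\eta^2$ with probability at most $e^{-2\eta^4t}$. Since
$|\Xi_y|\le2^{\eta^4t}$, with probability at least $1-\eta^2$ this happens for
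no light $\xi$. Fix such an $x$.

For each $(b,\xi)$ write $\E_i\hat f_i(b,\xi)^2=A+I$, where $A$ is the
contribution of the active layers and $I$ that of the inactive ones. We show
that $(b,\xi)$ contributes at most $(1+2\eta)(A+I)$ to the sums
in~\eqref{eq:cut}. Alice's contribution is $A$, and Bob's is bounded as
follows.
\begin{itemize}
\item If $\xi\notin\Xi_y$, it is zero.
\item If $\xi\in\Xi_y$ is not light, then $\lambda(\xi)\le e^{-\eta^2J}\le\eta$,
so it is at most $\eta(A+I)$.
\item If $\xi$ is light, then Cauchy--Schwarz on the inactive and the active
layers separately gives
$\bar f(b,\xi)^2\le(\sqrt I+\sqrt{2\eta^2A})^2\le I+2\eta(A+I)$.
\end{itemize}
By Parseval's identity the numbers $A+I$ sum to $1$ over all $(b,\xi)$.
Hence~\eqref{eq:cut} is at most $2+2\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\eta$ with $(2+4\eta)/(3-4\eta)<\alpha$. This fixes $J$, $q$ and $d$.
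Let $t$ be the power of two in $[\sqrt{\log n},2\sqrt{\log n})$, and let $\C$
and $r$ be as in Lemma~\ref{lem:code}.

Given an instance of \textsc{Hidden Codewords}, create one layer for each
position $(i,j)\in[t]\times[M]$. Alice places in it the edges determined by
$i$ and $x_{i,j}$. For each $j\in[M]$, Bob places his edges for $y^j$ on the
$t$ layers of the $j$-th group. The resulting graph $G$ is the disjoint union
of the gadgets $H(x^j,y^j)$, and $w(G)=3M$.

Under \Yes{}, $x^j$ agrees with $y^j+a^j\in y^j+\C$ wherever $\nu^j$ is zero.
With probability $1-o(1)$, at most a $2\eta$ fraction of all the noise symbols
are nonzero, and then $\mc(G)\ge(3-3\eta)M$. Under \No{}, the pairs
$(x^j,y^j)$ are independent and uniform. With probability $1-o(1)$, at most
$\eta M$ gadgets have value above $2+2\eta$. Every gadget has value at most
$3$, so in this case $\mc(G)\le(2+3\eta)M$.

Multiplying all the weights by $2t^22^{2tq}(2tq)^J$ makes them integers of
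size $2^{O(t)}$. Apply Lemma~\ref{lem:simple} with $\eps=\eta/3$. Up to a
known scaling factor, the simple graph obtained has value at least
$(3-4\eta)M$ in the first case and at most $(2+4\eta)M$ in the second. It has
$M\cdot2^{O(t)}$ vertices, so we may take $M=n/2^{O(\sqrt{\log n})}$ and pad
with isolated vertices.

An $\alpha$-approximation protocol therefore has advantage at least
$\frac13-o(1)$. By Lemma~\ref{lem:hc}, its message is longer than
\[
\delta M^{1-1/r}\ge n\big/2^{O(\sqrt{\log n}+(\log n)/r)} .
\]
Since $r=\Omega((\log n)^{1/(4d)})$, the theorem holds for every
$\gamma<1/(4d)$. \qed

\section{Beating $3/4$ on Bipartite Graphs}\label{sec:bip}

Let $\Bip_\beta$ be the problem of distinguishing the case that $G$ is
bipartite from the case that $\mc(G)\le\beta\,w(G)$. If $\alpha>\beta$, then
an $\alpha$-approximation solves $\Bip_\beta$, once Alice spends $O(\log n)$
more bits on sending $w(G_A)$.

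\begin{theorem}\label{thm:nlogn}
For every fixed $\beta\in(\frac34,1)$, the randomized one-way complexity of
$\Bip_\beta$ is $\Omega(n\log n)$. Consequently, for every fixed
$\alpha\in(\frac34,1)$, the one-way complexity of $\alpha$-approximating \MC{}
is $\Theta(n\log n)$.
\end{theorem}

\begin{theorem}\label{thm:twoway}
For every fixed $\beta\in(\frac34,1)$, every randomized protocol for
$\Bip_\beta$ communicates $\Omega(\sqrt n)$ bits, whatever its number of
rounds. The same holds for $\alpha$-approximating \MC{} when $\alpha>\frac34$.
\end{theorem}

The upper bound in Theorem~\ref{thm:nlogn} is well known. Every graph has a
$(1+\eps)$-cut-sparsifier with $O(n/\eps^2)$ edges~\cite{BSS12}, and Alice can
send one with its weights rounded to $O(\log n)$ bits.

The bound for $\Bip_\beta$ in Theorem~\ref{thm:twoway} is tight up to
logarithmic factors. Fei and Rubinfeld~\cite{FR26}, improving on the tester
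of~\cite{GR99}, solve $\Bip_\beta$ for fixed $\beta<1$ by a streaming
algorithm with $O(\log n)$ passes and $O(\sqrt n\log n)$ space. Two parties
can simulate it with $O(\sqrt n\log^2n)$ bits.

\subsection{Signed Partitions}

Both lower bounds use the same construction. Fix a large constant $D$, let
$N\to\infty$, and put $m=DN$. Alice gets \emph{labels} $u\in[N]^m$ and uniform
\emph{signs} $x\in\{\pm1\}^m$. For Theorem~\ref{thm:twoway}, $u$ is uniform.
For Theorem~\ref{thm:nlogn}, $u$ is uniform among the \emph{balanced} vectors,
in which each label occurs exactly $D$ times. Bob gets uniform labels
$v\in[N]^m$ and signs $y\in\{\pm1\}^m$.
\begin{itemize}
\item In \No{}, $y$ is uniform and independent of everything else.
\item In \Yes{}, $y_i=x_is_{u_i}t_{v_i}$ for all $i$, where
$s,t\in\{\pm1\}^N$ are uniform and hidden.
\end{itemize}
The vertex set is $[m]\times\{\pm1\}$. For each ordered pair $(i,j)$ with
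$u_i=u_j$, including $i=j$, Alice joins $(i,x_i)$ to $(j,-x_j)$. Bob does the
same using $(v,y)$. A \emph{block} of a player is the set of coordinates to
which that player gives a common label. A block $B$ thus contributes a copy of
$K_{|B|,|B|}$.

\begin{lemma}\label{lem:gap}
Under \Yes{}, the union $G$ is bipartite. Under \No{},
$\mc(G)\le(\frac34+\frac{76}{\sqrt D})\,w(G)$ with probability at least
$0.99-o(1)$.
\end{lemma}
\begin{proof}
Under \Yes{}, let $z_i=x_is_{u_i}=y_it_{v_i}$. Coloring $(i,\sigma)$ by
$\sigma z_i$ cuts every edge.

Now consider \No{}. Summing over the blocks of both players, convexity gives
$w(G)=\sum_B|B|^2\ge2Dm$. For a cut $\zeta:[m]\times\{\pm1\}\to\{\pm1\}$, let
$f_i=\frac12(\zeta(i,1)-\zeta(i,-1))\in[-1,1]$. The number of edges that
$\zeta$ cuts in a block $B$ of Alice is
\[
\tfrac12\Big(|B|^2-\sum_{i\in B}\zeta(i,x_i)\sum_{j\in B}\zeta(j,-x_j)\Big)
\le\tfrac12\big(|B|^2+\Delta_B^2\big),
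\qquad\Delta_B=\Big|\sum_{i\in B}x_if_i\Big| .
\]
The same holds for Bob, with $y$ in place of $x$. Since $\Delta_B\le|B|$, we
have $\Delta_B^2\le D\Delta_B+|B|\cdot\big||B|-D\big|$. By Cauchy--Schwarz,
$\sum_B|B|\cdot\big||B|-D\big|$ has expectation at most $3m\sqrt D$, so it is
at most $300m\sqrt D$ with probability at least $0.99$.

For suitable $s,t\in\{\pm1\}^N$,
\[
\sum_B\Delta_B=\sum_if_i(x_is_{u_i}+y_it_{v_i})
\le2\,\#\{i:x_is_{u_i}=y_it_{v_i}\} .
\]
By Hoeffding's inequality, except with probability $4^Ne^{-2N}=o(1)$, this is
at most $m+2m/\sqrt D$ for all $s,t$. So every cut has weight at most
$\frac12w(G)+\frac12Dm+151m\sqrt D$, and the lemma follows.
\end{proof}

Take $D$ large in terms of $\beta$, and apply Lemma~\ref{lem:simple} with
$W=1$ and a small constant $\eps$. A protocol for $\Bip_\beta$ on simple
graphs with $n=\Theta(N)$ vertices then has advantage at least $0.3$ on \Yes{}
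and \No{}. It remains to show that short protocols have advantage at most
$0.1$.

For $S\subseteq[m]$, let $\partial_uS$ be the set of labels that occur an odd
number of times among $(u_i)_{i\in S}$. Say that $S$ is \emph{$u$-even} if
$\partial_uS=\emptyset$. We write $x_S=\prod_{i\in S}x_i$.

\begin{lemma}\label{lem:parity}
Let $U\subseteq[N]$ with $|U|\le\sqrt N$, and let $|S|=k\ge1$. For uniform
$u$, the probability $p_k(U)=\Pr[\partial_uS\subseteq U]$ is at most
$(4k/N)^{k/2}$. If $k\ge cN$ for a constant $c\le\frac1{16}$, it is also at
most $2^{-\lfloor cN\rfloor}$.
\end{lemma}
\begin{proof}
Let $s_b=1$ for $b\in U$, let the other $s_b$ be independent uniform signs, and
let $\bar s$ be the average of all $N$ of them. Then $p_k(U)=\E\bar s^{\,k}$.
For $1\le\ell\le k$, the inequalities of Minkowski and Khintchine give
\[
p_k(U)\le\E|\bar s|^\ell\le\big(|U|/N+\sqrt{\ell/N}\big)^\ell
\le(4\ell/N)^{\ell/2}.
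\]
Take $\ell=k$ and $\ell=\lfloor cN\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nlogn}}

Alice can afford to send all her signs, and even $\Omega(\log N)$ cuts that are
perfect for her graph. The first lemma limits what such a message says about
a fresh perfect cut. For an input $a=(u,x)$, let $\mu_a$ be the law of
$z=(x_is_{u_i})_{i\in[m]}$ for uniform $s$. We will use the fact that a uniform
$u$ is balanced with probability $m!/(D!^NN^m)\ge e^{-m}$.

\begin{lemma}\label{lem:sampler}
Fix $\tau\in(0,1)$ and let $N$ be large. If $Z\subseteq\{\pm1\}^m$ has at most
$2^{(1-\tau)m}$ elements, then at most an $N^{-\tau m/10}$ fraction of the
balanced inputs $a$ satisfy $\mu_a(Z)\ge2^{-\tau N/4}$.
\end{lemma}
\begin{proof}
Let $h=\lfloor\frac12\log N\rfloor$. A tuple $s^1,\dots,s^h\in\{\pm1\}^N$ gives
each label $b$ a \emph{pattern} $(s^1_b,\dots,s^h_b)$. Let $n_p$ be the number
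of labels with pattern $p$, and call the tuple \emph{diverse} if
\[
\prod_pn_p^{n_p}\le\big(N2^{-(1-\tau/2)h}\big)^N .
\]
There are at most $(N+1)^{\sqrt N}$ vectors $(n_p)$, and each arises from at
most $\prod_p(N/n_p)^{n_p}$ tuples. So at most
$(N+1)^{\sqrt N}2^{(1-\tau/2)hN}$ tuples are not diverse.

A \emph{witness} for $a$ is a diverse tuple for which all the vectors
$z^j=(x_is^j_{u_i})_i$ lie in $Z$. If $\mu_a(Z)\ge2^{-\tau N/4}$, then by the
preceding count $a$ has at least $\frac12\,2^{(1-\tau/4)hN}$ witnesses.

Now count the pairs consisting of a balanced input and a witness for it.
Choose the tuple, the vectors $z^1,\dots,z^h\in Z$, and $x$. These determine
the pattern $p(i)=(x_iz_i^j)_j$ of every $u_i$, which leaves at most
$\prod_in_{p(i)}$ choices for $u$. If one of these choices is balanced, the
product equals $(\prod_pn_p^{n_p})^D$. The number of pairs is therefore at most
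\[
2^{hN}\cdot2^{(1-\tau)mh}\cdot2^m\cdot\big(N2^{-(1-\tau/2)h}\big)^m
=2^{hN}(2N)^m2^{-\tau mh/2}.
\]
Dividing by the number of witnesses, at most $2(2N)^m2^{-\tau mh/4}$ balanced
inputs have $\mu_a(Z)\ge2^{-\tau N/4}$. There are at least $(2N/e)^m$ balanced
inputs, and the lemma follows.
\end{proof}

We now fix the constants. Let $\theta=10^{-6}/D$. With $H_2$ denoting binary
entropy, choose $\tau>0$ so small that
\[
\tau^{3/2}\le\frac{\theta^2}{2D^4},\qquad
8\tau^{1/4}\sqrt D\le\frac14,\qquad
\tau D<\frac1{2048},\qquad
H_2(\tau^{3/2})<\frac\tau{2D}.
\]
Put $k_0=\tau^{3/2}m$ and $\delta=\min\{\tau/20,\theta/(2D)\}$.

Suppose that Alice sends at most $\frac\delta2m\log N$ bits. With probability
$1-o(1)$, her message corresponds to a set $X$ containing at least an
$N^{-\delta m}$ fraction of the balanced inputs. Fix such an $X$, and let $F$
be the density of $\E_{a\in X}\mu_a$. Given $v$ and the message, the density of
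$y$ under \Yes{} is $T_vF$, where $T_v$ averages a function over multiplication
by $(t_{v_i})_i$. This operator keeps the Fourier coefficients of the $v$-even
sets and erases the others. It suffices to show that
$\E_v\|T_vF-1\|_1\le0.02+o(1)$. We treat the levels $1\le k\le k_0$ and $k>k_0$
separately, writing $p_k=p_k(\emptyset)$.

\paragraph{Low levels.}
Their expected squared $L_2$ norm is $\sum_{1\le k\le k_0}p_kW_k(F)$. We have
$\hat F(S)=\E_{a\in X}[x_S\one[S\text{ is $u$-even}]]$. Hence, for independent
$a,a'\in X$ with label vectors $u,u'$,
\[
W_k(F)\le\E\,\#\{S:|S|=k,\ S\text{ is $u$-even and $u'$-even}\}.
\]
View each coordinate $i$ as an edge from $u_i$ to $u_i'$ in a $D$-regular
bipartite multigraph. Every set counted above is an edge-disjoint union of
cycles, and in particular $k$ is even. Let $P$ be the number of cycles of
length two.

We claim that $\Pr[P>\theta m]=o(2^{-m})$. Fix $u$, and first let $u'$ be
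uniform in $[N]^m$. Call $j$ \emph{repeated} if $(u_j,u_j')=(u_i,u_i')$ for
some $i<j$. Given $u'_1,\dots,u'_{j-1}$, this has probability at most $D/N$. If
$P>\theta m$, then more than $\theta m/D$ coordinates are repeated, which has
probability at most $2^m(D/N)^{\theta m/D}$. Conditioning on $a'\in X$
multiplies this by at most $e^mN^{\delta m}$, proving the claim. So the pairs
with $P>\theta m$ contribute $o(1)$ in total.

Suppose then that $P\le\theta m$. There are at most $mD^\ell$ cycles of each
length $\ell\ge4$. Take $\lambda^2=k/(\theta m)$, so that $\lambda D\le\frac12$
for $k\le k_0$. The number of sets counted is at most
\[
\lambda^{-k}\prod_{\text{cycles }C}(1+\lambda^{|C|})
\le\lambda^{-k}\exp\big(\theta m\lambda^2+2mD^4\lambda^4\big)
\le(\theta m/k)^{k/2}e^{2k}.
\]
By Lemma~\ref{lem:parity},
\[
\sum_{1\le k\le k_0}p_kW_k(F)
\le\sum_{k\ge2\text{ even}}(4e^4\theta D)^{k/2}+o(1)\le4\cdot10^{-4}.
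\]
The low levels therefore have expected $L_1$ norm at most $0.02$.

\paragraph{High levels.}
Let $Z=\{z:F(z)>2^{\tau m}\}$, so that $|Z|\le2^{(1-\tau)m}$. Write
$F=F_1+F_2$, where $F_2=F\one_Z$. By Lemma~\ref{lem:sampler},
\[
\|F_2\|_1\le2^{-\tau N/4}+N^{\delta m-\tau m/10}\le2\cdot2^{-\tau N/4}.
\]
The part of $T_vF_2$ above level $k_0$ is $T_vF_2$ minus its levels $0\le k\le k_0$.
Every Fourier coefficient of $T_vF_2$ is at most $\|F_2\|_1$ in absolute value.
So this part has $L_1$ norm at most
$\|F_2\|_1\,(1+2^{H_2(\tau^{3/2})m/2})=o(1)$.

For $F_1\le2^{\tau m}$ we use Lemmas~\ref{lem:level} and~\ref{lem:parity}. If
$k_0<k\le N/1024$, then
\[
p_kW_k(F_1)\le\Big(8\sqrt{k/N}+\frac{8\tau m}{\sqrt{kN}}\Big)^k\le2^{-k}.
\]
The levels $k>N/1024$ contribute at most $2^{\tau m-\lfloor N/1024\rfloor}$ in
total. Hence $\sum_{k>k_0}p_kW_k(F_1)=o(1)$, and the part of $T_vF_1$ above
level $k_0$ also has expected $L_1$ norm $o(1)$.

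Altogether, a message of $\frac\delta2m\log N=\Omega(n\log n)$ bits gives
advantage at most $0.01+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:twoway}}

Let $\Gamma=[N]\times\{\pm1\}$. Under \No{}, the inputs $a=(u,x)$ and $b=(v,y)$
are independent and uniform in $\Gamma^m$. Put $K=10^{-4}\sqrt N$, and consider
a deterministic protocol with $c\le K/300$ bits. We refine it by letting the
players announce more information, which can only increase the total variation
distance between the two transcript distributions.

\paragraph{Refining the protocol.}
We maintain the current rectangle $X\times Y$ and a set $I\subseteq[m]$ of
\emph{exposed} coordinates, on which both inputs are known. Call $X$
\emph{spread} if, for every $S\subseteq[m]\setminus I$, a uniform $a\in X$
takes each value on $S$ with probability at most $(16/|\Gamma|)^{|S|}$. In that
case its labels on $S$ take each value with probability at most $(16/N)^{|S|}$.
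Define spreadness of $Y$ in the same way, and let
\[
\Phi=\log\frac{|\Gamma|^{m-|I|}}{|X|}+\log\frac{|\Gamma|^{m-|I|}}{|Y|}.
\]
Both terms are nonnegative. Initially $I=\emptyset$, $\Phi=0$, and both sets
are spread.

After each bit of the protocol, the speaker, say Alice, performs a
\emph{cleanup}. She partitions $X$ greedily. While elements remain, she picks
an inclusion-maximal $I'\subseteq[m]\setminus I$, possibly empty, on which some
value is taken by at least a $(16/|\Gamma|)^{|I'|}$ fraction of the remaining
elements. The remaining elements with this value form the next part. She
announces the part containing her input, Bob announces his input on $I'$, and
$I'$ is added to $I$. By maximality, the new $X$ is spread. If $I'\ne\emptyset$,
Bob now performs a cleanup, and the players alternate until a cleanup has
$I'=\emptyset$. Thus during each cleanup the other player's set is spread, and
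at the end both sets are spread.

We analyze this process under \No{}. A protocol bit increases $\Phi$ by at most
$1$ in expectation. Alice's announcement in a cleanup increases $\Phi$ by at
most $\log(|X|/|X'|)-4|I'|$, where $X'$ is the set that remained when her part
was formed. The logarithm has expectation at most
$\int_0^1\log(1/p)\,dp<2$. Bob's reply has entropy at most $|I'|\log|\Gamma|$,
so in expectation it does not increase his term of $\Phi$. There are at most
$c+|I|$ cleanups in all, so at the end
\[
\E\Phi\le c+2(c+\E|I|)-4\E|I| .
\]
By Markov's inequality, $\Phi+|I|\le K$ with probability at least $0.99$.

View each exposed coordinate $i$ as an edge $u_iv_i$ of a bipartite multigraph
on two copies of $[N]$. Consider a cleanup by Alice after which $|I|\le K$.
Since $Y$ is spread, each newly exposed label $v_i$ equals another exposed label
of Bob, old or new, with probability at most $256K/N$. If this happens for no
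$i$, then every new edge attaches a new leaf, and no cycle is created. Bob's
cleanups are symmetric. So the probability of creating a cycle while $|I|\le K$
is at most $256K^2/N<0.01$.

Hence, with probability at least $0.98$ under \No{}, the final rectangle is
\emph{good}: both sides are spread, $\Phi+|I|\le K$, and the exposed edges form
a forest.

\paragraph{Good rectangles.}
The density of \Yes{} with respect to \No{} is
$\E_{s,t}\prod_i(1+x_iy_is_{u_i}t_{v_i})$. Expanding the product, the ratio of
the two probabilities of $X\times Y$ is
\[
\sum_{R\subseteq[m]}\E_X\big[x_R\one[R\text{ is $u$-even}]\big]\;
\E_Y\big[y_R\one[R\text{ is $v$-even}]\big].
\]
Write $R=S\cup T$ with $T\subseteq I$ and $S\cap I=\emptyset$. Since the exposed
edges form a forest, the map $T\mapsto(\partial_uT,\partial_vT)$ is injective.
In particular, the terms with $S=\emptyset$ sum to $1$. Let $U_0$ be the set of
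Alice's exposed labels, and define
\[
A_X(S)=\sum_{U\subseteq U_0}\big|\E_X[x_S\one[\partial_uS=U]]\big| .
\]
Define $A_Y(S)$ analogously. By injectivity, the ratio differs from $1$ by at
most $\sum_{S\ne\emptyset}A_X(S)A_Y(S)$. We show that
$\sum_{S\neq\emptyset}A_X(S)^2\le0.02$. The same argument applies to $Y$.

For a uniform $(u,x)\in X$, let $F_u$ be the density of the unexposed signs
given $u$. It is bounded by $B_u=2^{m-|I|}/|X_u|$, where $X_u$ consists of the
elements of $X$ with label vector $u$. Moreover,
$\E B_u\le|\Gamma|^{m-|I|}/|X|\le2^K$, so Lemma~\ref{lem:level} applies with
$s=K$. We have $A_X(S)\le\E_u[\one[\partial_uS\subseteq U_0]\,|\hat F_u(S)|]$.
For $|S|=k$, Cauchy--Schwarz gives
\[
A_X(S)^2\le\Pr_X[\partial_uS\subseteq U_0]\;\E_u\hat F_u(S)^2
\le\min\{16^k,2^K\}\,p_k(U_0)\;\E_u\hat F_u(S)^2 ,
\]
where the factor $16^k$ comes from spreadness and the factor $2^K$ from
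$\Phi\le K$. Lemmas~\ref{lem:level} and~\ref{lem:parity} now yield
\[
\sum_{S\ne\emptyset}A_X(S)^2\le
\sum_{1\le k\le N/2^{18}}\Big(128\sqrt{k/N}+\frac{128K}{\sqrt{kN}}\Big)^k
+2^{2K-\lfloor N/2^{18}\rfloor}.
\]
Here $128K/\sqrt{kN}\le0.0128$ and $128\sqrt{k/N}\le\frac14$. By dominated
convergence, the right side is at most $\sum_{k\ge1}0.0128^k+o(1)\le0.02$.

So every good rectangle is at least $0.98$ times as likely under \Yes{} as under
\No{}. The good rectangles carry at least $0.98$ of the \No{} mass, so the
advantage is at most $0.04$. \qed

\subsection{Protocols Below $3/4$}

Neither lower bound for $\Bip_\beta$ extends below $3/4$. This also shows that
Theorem~\ref{thm:main} could not have been proved with bipartite \Yes{}
instances.

\begin{proposition}\label{prop:protocols}
For every fixed $\beta<\frac34$, the problem $\Bip_\beta$ has an interactive
protocol with $O(\log n)$ bits and a one-way protocol with $O(\sqrt n\log n)$
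bits.
\end{proposition}
\begin{proof}
Put $\eps=\frac34-\beta$ and $w=w(G)$. The players reject if $G_A$ or $G_B$ is
not bipartite. Otherwise each player two-colors his or her own graph. An edge of
one player is a \emph{conflict} if its endpoints lie in the same component of
the other player's graph and have the same color there. The players reject if
they find a conflict, which never happens when $G$ is bipartite. Assume from now
on that $\mc(G)\le\beta w$.

Suppose that $w(G_B)\ge w(G_A)$, and flip the colors of Bob's components
independently at random. This cuts all his edges, and cuts each non-conflict
edge of Alice with probability at least $\frac12$. So her conflicts have weight
at least $2\eps w$, and she finds one for Bob by sending $O(1/\eps)$ edges
sampled by weight. With interaction the other case is symmetric, which gives the
first protocol.

It remains to handle $w(G_A)\ge w(G_B)$ with one message. Let $d_A,d_B$ denote
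weighted degrees, and call $i$ \emph{light} if $d_A(i)<\eps d_B(i)/4$. Alice's
edges at light vertices have weight at most $\eps w/2$. Let $H$ consist of Bob's
conflicts with no light endpoint. Flip Alice's components at random, and then
recolor the light vertices independently at random. The expected cut is at least
$(\frac34-\frac\eps2)w-\frac12w(H)$, so $w(H)\ge\eps w$.

Let $C=120/\eps^2$. Alice samples each vertex independently with probability
\[
p_i=\min\big\{1,\;C/\sqrt n+C\sqrt n\,d_A(i)/w(G_A)\big\},
\]
and sends the name, component and color of each sampled vertex. The expected
sample size is at most $3C\sqrt n$, and she gives up if it exceeds ten times
this bound. Let $Q$ be the sum of $w_H(ij)/(p_ip_j)$ over the edges of $H$ with
both endpoints sampled, so that $\E Q=w(H)$. Always $p_i\ge1/\sqrt n$, and if
$p_i<1$ then $p_i\ge\eps C\sqrt n\,d_H(i)/(4w)$. Therefore
\[
\operatorname{Var}Q\le\sum_{ij:\,p_ip_j<1}\frac{w_H(ij)^2}{p_ip_j}
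+\sum_{i:\,p_i<1}\frac{d_H(i)^2}{p_i}
\le\frac{12\,w\,w(H)}{\eps C}\le\frac{w(H)^2}{10}.
\]
By Chebyshev's inequality, Bob sees a conflict with probability at least $0.8$.
Alice does not know which case holds, so she sends both samples.
\end{proof}

\section{Future Directions}

\begin{description}
\item[Lower-order factors.] For $\alpha\in(\frac23,\frac34]$ we determine the
one-way complexity only up to a factor $n^{o(1)}$. We do not know whether
$o(n)$ bits suffice for some ratio above $2/3$.

\item[The interactive threshold.] The supremum of the ratios achievable with
$n^{o(1)}$ bits and unlimited interaction lies in $[\frac23,\frac34]$, and we
have not determined it. The instances of Theorem~\ref{thm:main} become easy once
Bob can name a gadget, and Proposition~\ref{prop:protocols} rules out bipartite
\Yes{} instances below $3/4$.

\item[More parties.] What is the best ratio achievable with short messages when
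the edges are divided among $k$ players who speak in turn? It is $2/3$ for
$k=2$, and it tends to $1/2$ as $k$ grows~\cite{KK19}.
\end{description}

\end{document}
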